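# Sharp Sum-of-Squares Certificates for High-Entropy Processes on Spherical Spin Glasses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sandhu and Shi gave a polynomial-size semidefinite program that bounds the energy of every high-entropy step (HES) distribution on a spherical spin glass by $e^{O(1/\varepsilon^2)}$ times the algorithmic threshold $\mathsf{ALG}$. We reduce this factor to $1+\varepsilon$, and HES distributions attain $(1-\varepsilon)\mathsf{ALG}$. The degree of the sum-of-squares proof falls from exponential in $1/\varepsilon$ to $O(\varepsilon^{-1/2}\log(1/\varepsilon))$. The certificates need no smoothness assumption and cover all continuous martingales with bounded quadratic variation.

The same program handles sums of spin glasses on arbitrary overlapping subspaces, where we identify the threshold through a matrix variational formula. On multi-species models it recovers the functional of Huang and Sellke without being told the species.

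## 1 Introduction

A spherical spin glass is a random polynomial $H$ on a high-dimensional sphere. From degree three onwards, constant-degree sum-of-squares (SoS) proofs overestimate its maximum by a power of the dimension [BGL17, HKP+17]. Sandhu and Shi [SS24] therefore proposed to certify something else: the average of $H$ under any distribution built from Gaussian steps with well-spread covariances.

These HES distributions reach a $1-O(\varepsilon)$ fraction of the algorithmic threshold $\mathsf{ALG}$. The certified bound in [SS24, Theorems 1.1 and 1.4] is $e^{O(1/\varepsilon^2)}\mathsf{ALG}$, and removing the factor is left open there. This leads to our question:

> *Can a low-degree proof determine the exact energy that high-entropy processes reach?*

We show that it can, using three ideas.

- **Complete the process to a Gaussian.** Adding noise of complementary covariance turns a martingale into an exact Gaussian vector. This works for pseudo-expectations, and it treats all steps at once.
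- **Wick-order the Hessian.** The expected energy is then a pairing between the step covariances and a matrix martingale, up to $o(1)$.
- **Remove the shortest contraction first.** In a trace moment, only a small piece of each diagram needs a spectral certificate. Hölder's inequality handles the rest.

Section 2 states the program and outlines the argument, and Section 3 collects preliminaries. Section 4 develops the Gaussian comparison, and Section 5 certifies the moments of the Hessian. Sections 6 and 7 prove the upper and lower bounds. Section 8 treats multi-species models.

### 1.1 Contributions

Write $\tau=\frac1n\operatorname{Tr}$. We work at radius $\sqrt n$, and the *energy* of a distribution is $\mathbb E\,H(\sigma)/n$.

**Definition 1.1.** A *$\delta$-HES distribution* is the law of $v_1+\dots+v_{k'}$, for any $k'$, where given the past $v_t\sim\mathcal N(0,\Sigma_t)$ with $\tau(\Sigma_t)=1/k'$ and $\Sigma_t\preceq I/(\delta k')$.

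An *$L$-spread distribution* is the law of $\mathcal M_\infty$, where $\mathcal M$ is a continuous martingale started at $0$ with
$$\langle \mathcal M\rangle_\infty\preceq LI\ \text{ almost surely},\qquad \mathbb E\big(\|\mathcal M_\infty\|^2/n-1\big)_+\le n^{-1/3}.$$

Both may depend on $H$ arbitrarily. The first notion is [SS24, Definition 1.2], rescaled and normalized, with its low-degree condition dropped. For large $n$, every $\delta$-HES distribution is $(1/\delta)$-spread.

Section 2.2 defines a semidefinite program of size $(kn)^{O(D)}$ with value $\mathsf{SDP}_{k,L,D}(H)$. For large $n$ and every $H$, this value bounds the energy of all $L$-spread distributions (Lemma 4.2). Its dual solutions are degree-$D$ SoS certificates.

**Theorem 1.2 (Sharp certificates).** Let $H$ be a mixed spherical spin glass with mixture $\nu(q)=\sum_{j=2}^p\gamma_j^2q^j\not\equiv0$, and let $\mathsf{ALG}=\int_0^1\sqrt{\nu''(q)}\,dq$. Fix $\varepsilon\in(0,1)$, $L\ge1$, $k=\lceil p/\varepsilon\rceil$ and an even $D\ge C_p\,\varepsilon^{-1/2}\log(2L/\varepsilon)$. With probability $1-o(1)$:

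1. $\mathsf{SDP}_{k,L,D}(H)\le(1+\varepsilon)\,\mathsf{ALG}$.
2. Some $(\varepsilon^{3/2}/24)$-HES distribution has energy at least $(1-\varepsilon)\,\mathsf{ALG}$.

So for $L=24\varepsilon^{-3/2}$, the value of the program and the best HES energy both lie in $(1\pm\varepsilon)\mathsf{ALG}$.

Our second theorem concerns the anisotropic models (2.1). They include the subspace-projected spin glasses named in the ensemble-agnosticism conjecture [SS24, Conjecture 1.6]. The deterministic number $\mathsf{ALG}_{k,L}$ is defined in (2.3).

**Theorem 1.3 (Ensemble-agnostic certificates).** Let $H$ be as in (2.1). For all $k,L\ge1$ and $\varepsilon>0$ there are $D$ and $\delta>0$, independent of $n$, such that with probability $1-o(1)$:

1. $\mathsf{SDP}_{k,L,D}(H)\le\mathsf{ALG}_{k,L}+\varepsilon$.
2. Some $\delta$-HES distribution has energy at least $\mathsf{ALG}_{k,L}-\varepsilon-Ck^{-1/2}$.

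Here $C$ depends only on the degrees and weights in (2.1).

For multi-species models the two bounds meet at an explicit constant (Corollary 8.1).

### 1.2 Implications for Sum-of-Squares relaxations

**Reach of one certificate.** A single certificate covers HES processes with any number of steps. It also covers every law $f(g)$, where $g$ is a standard Gaussian seed and $f$ is a centered $\sqrt L$-Lipschitz map into the ball, chosen after seeing $H$. Indeed, the martingale $\mathbb E[f(B_1)\mid B_u]$ along a Brownian motion $B$ has integrand $\mathbb E[\nabla f(B_1)\mid B_u]$, of operator norm at most $\sqrt L$.

**Ground states.** When $\nu''^{-1/2}$ is concave, $\mathsf{ALG}$ is the limiting ground state energy [CS17, Sub21]. The value of the program then approximates the true optimum, although it does not certify a bound on that optimum.

### 1.3 Related work

**HES hierarchies.** The closest work is [SS24]. From it we take the problem, the idea of relaxing over processes, and the plan of certifying semicircle moments of the Hessian. Our estimates are different, and we use none of its lemmas. Jekel, Sandhu and Shi [JSS24] construct a related process on the hypercube.

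**Algorithmic thresholds.** Subag's Hessian ascent [Sub21] attains $\mathsf{ALG}$, and Theorem 1.2(2) is a version of its randomized form from [SS24]. Huang and Sellke [HS21, HS23a] prove that algorithms Lipschitz in the disorder do no better. They also give the multi-species threshold and matching algorithms [HS23a, HS23b]. These upper bounds are probabilistic and do not supply a certificate for the instance.

**Certifying moments.** SoS proofs bound the directional moments of any given subgaussian or log-concave law [DHPT24, Sto26]. Here the law is unknown and is chosen after the disorder.

**Borrowed tools.** Comparing martingales with Gaussians is classical [Haj85], as is decoupling [Kwa87]. Lemma 3.1 follows Dyson's reflection argument (see [FT14]), and Lemma 4.4(b) is the Cauchy–Schwarz step used for odd-order tensors [HSS15]. Suppressing crossings is in the spirit of intrinsic freeness [BBvH23]. Inequality (3.2) is the easy half of Lehner's formula [Leh99]. Semidefinite and fidelity forms of that formula appear in [Kun26, CY26, Kat26].

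## 2 Technical Overview

### 2.1 The Hamiltonians

Fix finitely many degrees $2\le p_\alpha\le p$ and weights $\gamma_\alpha$. Let $A_{\alpha l}$ be deterministic $n\times n$ matrices of operator norm at most $1$, and put $B_{\alpha l}=A_{\alpha l}^{\mathsf T}A_{\alpha l}$. With independent standard Gaussian tensors $G_\alpha$, called the *disorder*, set
$$H(x)=\sum_\alpha\gamma_\alpha\,n^{-(p_\alpha-1)/2}\,\big\langle G_\alpha,\ A_{\alpha1}x\otimes\dots\otimes A_{\alpha p_\alpha}x\big\rangle.\tag{2.1}$$
Theorem 1.2 is the case where every $A_{\alpha l}=I$.

The covariance of the Hessian will be described by the map
$$\Phi_Q(X)=\sum_\alpha\gamma_\alpha^2\sum_{i\ne j}\Big(\prod_{l\ne i,j}\tau(B_{\alpha l}Q)\Big)\,\tau(B_{\alpha j}X)\,B_{\alpha i}.\tag{2.2}$$
In the isotropic case $\Phi_Q(X)=\nu''(\tau(Q))\,\tau(X)\,I$.

Let $\mathsf F(\Sigma,\Psi)=\tau\big((\Psi^{1/2}\Sigma\Psi^{1/2})^{1/2}\big)$ be the normalized fidelity. With $Q_t=\Sigma_1+\dots+\Sigma_t$, define
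$$\mathsf{ALG}_{k,L}=\max\Big\{\sum_{t=1}^k\mathsf F\big(\Sigma_t,\Phi_{Q_t}(\Sigma_t)\big):\ \Sigma_t\succeq0,\ \tau(\Sigma_t)\le\tfrac1k,\ Q_k\preceq LI\Big\}.\tag{2.3}$$

### 2.2 The semidefinite program

The variables are vectors $v_t\in\mathbb R^n$ and $n\times n$ matrices $S_t$ for $t\le k+1$, scalars $\omega_t$ for $t\le k$, and an $n\times n$ matrix $R$. Put
$$\Sigma_t=S_tS_t^{\mathsf T},\qquad Q_t=\sum_{s\le t}\Sigma_s,\qquad\sigma_t=\sum_{s\le t}v_s .$$
The *Wick ordering* of a polynomial $h$ at time $t$ is
$$h^\diamond_t=\big(e^{-\frac12\langle Q_t,\nabla^2\rangle}h\big)(\sigma_t).$$
It has the same degree as $h$, and $h_0^\diamond=h(0)$.

The program maximizes $\widetilde{\mathbb E}\,H(\sigma_{k+1})/n$ over degree-$D$ pseudo-expectations $\widetilde{\mathbb E}$ satisfying:

- **(P.1)** $\tau(\Sigma_t)+\omega_t^2=1/k$ for $t\le k$, and $\widetilde{\mathbb E}\,\tau(\Sigma_{k+1})\le n^{-1/4}$.
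- **(P.2)** $Q_{k+1}+RR^{\mathsf T}=LI$.
- **(P.3)** $\widetilde{\mathbb E}\big[f\cdot(h_t^\diamond-h_{t-1}^\diamond)\big]=0$ for all $t$, all polynomials $h$, and all polynomials $f$ in $(v_s,S_s)_{s<t}$, with $\deg f+\deg h\le D$.

The times $1,\dots,k$ are checkpoints, and step $k+1$ absorbs a small overshoot in radius. Constraint (P.3) says that Hermite polynomials of the process are martingales. The feasible set does not depend on $H$.

The program in [SS24] allows an $o(1)$ slack in its Gaussianity constraints. We impose the Hermite identities exactly, which is the form in which its proofs use them. As there, we regard semidefinite programs as solvable to any accuracy and do not track bit complexity.

### 2.3 Structure of the main argument

Let $W_t=(\nabla^2H)^\diamond_t$ be the Wick-ordered Hessian. Lemma 6.1 shows that the objective equals $\frac12\sum_{t\le k}\widetilde{\mathbb E}\,\tau(\Sigma_tW_t)+o(1)$. Theorem 5.1 shows that $W_t$ certifiably has the moments of a semicircular element with covariance $\Phi_{Q_t}$. Since $\Sigma_t\preceq LI$, the step cannot exploit the few eigenvalues beyond the spectral edge.

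Every constant that depends on $L$ or on the length of a moment multiplies an error that vanishes as $n\to\infty$. This is why no constant factor survives.

## 3 Preliminaries

All parameters other than $n$ and the deterministic matrices are fixed. Estimates are uniform over deterministic matrices of bounded operator norm. When $o(1)$ depends on the disorder, it denotes an error whose supremum over feasible $\widetilde{\mathbb E}$ tends to $0$ in mean. Markov's inequality then gives statements with probability $1-o(1)$.

### 3.1 Provable inequalities

We let polynomials depend on auxiliary standard Gaussian variables $z$, and extend $\widetilde{\mathbb E}$ to $\widetilde{\mathbb E}\,\mathbb E_z$. Expanding in Hermite polynomials of $z$ shows that the extension is nonnegative on squares. We keep the symbol $\widetilde{\mathbb E}$ for it.

An inequality is *provable* if the difference of its sides is a sum of squares modulo the equations in (P.1) and (P.2). A matrix is provably positive semidefinite (PSD) if it equals some $UU^{\mathsf T}$ modulo these equations. Tensor products of such matrices are provably PSD, and the trace of a product of two of them is provably nonnegative. Cauchy–Schwarz for vectors is provable by Lagrange's identity.

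Let $Q$ be any $Q_t$ or $\Sigma_t$. Then $Q$ and $L-Q$ are provably PSD. So is
$$L^2-Q^2=(L-Q)^2+\tfrac2L\big[Q(L-Q)Q+(L-Q)Q(L-Q)\big].$$
Hence for deterministic contractions $A,A'$, the matrix $K=AQA'^{\mathsf T}$ provably satisfies
$$K^{\mathsf T}K\preceq L^2I,\qquad\|K\|_F^2\le L^2n.\tag{3.1}$$

### 3.2 Hölder's inequality for pseudo-expectations

Put $\phi=\widetilde{\mathbb E}\,\tau$. For an $n\times n$ polynomial matrix $X$ and even $r$, put $\|X\|_r=\phi\big((XX^{\mathsf T})^{r/2}\big)^{1/r}$. We identify scalars with multiples of $I$.

**Lemma 3.1.** If $r\max_i\deg X_i\le D$, then $|\phi(X_1\cdots X_r)|\le\prod_i\|X_i\|_r$. Consequently, within the degree bound, $\|\cdot\|_r$ is a seminorm, $\|X_1\cdots X_m\|_r\le\prod_i\|X_i\|_{mr}$, and neither $\tau$ nor $\mathbb E_z$ increases $\|\cdot\|_r$.

*Proof.* By scaling, assume $\|X_i\|_r\le1$ for all $i$. Call a word of length $r$ in the $X_i$ and $X_i^{\mathsf T}$ *maximal* if it maximizes $|\phi|$. We may assume the maximum is positive.

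Rotations of maximal words are maximal. If $uu'$ is maximal and $u$ has length $r/2$, then Cauchy–Schwarz shows that $uu^{\mathsf T}$ is maximal. Rotate a longest alternating run $\cdots XX^{\mathsf T}X$ to the end of $u$. Passing to $uu^{\mathsf T}$ either doubles the run or makes the whole word alternate. So some $(X_iX_i^{\mathsf T})^{r/2}$ is maximal, and the maximum is at most $1$.

The first two consequences follow by expanding. If $Y=\tau(X)$ or $Y=\mathbb E_zX$, then $\|Y\|_r^r=\phi(XY^{\mathsf T}Y\cdots Y^{\mathsf T})\le\|X\|_r\|Y\|_r^{r-1}$. ∎

### 3.3 Random matrices

For a genuine random matrix, write $|Y|_r=(\mathbb E\|Y\|_{\rm op}^r)^{1/r}$. A standard Gaussian $N\times N$ matrix has $|Y|_r=O(\sqrt N)$.

For $r\ge2$, matrix martingale differences satisfy $\|\sum_b Y_b\|^2\le(r-1)\sum_b\|Y_b\|^2$ in the norm $(\mathbb E\|\cdot\|_{S_r}^r)^{1/r}$, where $S_r$ is the Schatten norm [RX16]. Fix $r_0=100p$, so that $(n^{2p})^{2/r_0}=n^{1/25}$.

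**Fact 3.2.** Let $r\in\{r_0,2r_0\}$, and let all matrices have sides at most $n^{2p}$.

(a) Martingale differences satisfy $|\sum_bY_b|_r^2\le Cn^{1/25}\sum_b|Y_b|_r^2$.

(b) For independent standard Gaussian $N\times N$ matrices $Y_b,Y'_{b'}$ and a fixed matrix $M$,
$$\Big|\sum_{b,b'}M_{bb'}\,Y_b\otimes Y'_{b'}\Big|_r^2\le Cn^{1/25}\|M\|_F^2N^2 .$$

Part (b) follows from (a) with the summands $Y_b\otimes\sum_{b'}M_{bb'}Y'_{b'}$.

### 3.4 The free model and the fidelity

Let $\Phi$ have the form (2.2), with any bounded nonnegative numbers in place of the $\tau(B_{\alpha l}Q)$. It is self-adjoint for $\tau$ and completely positive, so $\Phi(X)=\sum_i\mathsf k_i^{\mathsf T}X\mathsf k_i$ for some matrices $\mathsf k_i$.

Let $\mathsf l_i$ be the creation operators on a full Fock space $\mathcal F$ with vacuum $\Omega$. On $\mathbb R^n\otimes\mathcal F$ put $\mathsf a=\sum_i\mathsf k_i\otimes\mathsf l_i$ and $\mathsf s=\mathsf a+\mathsf a^*$, and let $\iota x=x\otimes\Omega$. For every $n\times n$ matrix $X$,
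$$\mathsf a^*X\mathsf a=\Phi(X),\qquad\mathsf a^*X\iota=0 .$$
In particular $\|\mathsf s\|\le2\|\Phi(I)\|^{1/2}$.

For a noncommutative polynomial $P$ with matrix coefficients, define $\mathfrak m_\Phi(P)=\tau(\iota^*P(\mathsf s)\iota)$. On a word this is a sum over noncrossing pairings of the copies of $\mathsf s$. Each pairing is evaluated by repeatedly replacing an adjacent pair $\mathsf sC\mathsf s$ by $\Phi(C)$ [Spe98]. Thus $\mathfrak m_{\Phi_Q}(P)$ is a polynomial in the numbers $\tau(B_{\alpha l}Q)$, with bounded coefficients.

For $Z\succ0$, expanding $(Z^{-1/2}-Z^{1/2}\mathsf a)^*(Z^{-1/2}-Z^{1/2}\mathsf a)\succeq0$ gives
$$\mathsf s\preceq Z^{-1}+\Phi(Z).\tag{3.2}$$

**Fact 3.3.** (a) The fidelity $\mathsf F$ is monotone and subadditive in each argument, and $\mathsf F(\Sigma,\Psi)\le\sqrt{\tau(\Sigma)\tau(\Psi)}$.

(b) For $\Psi\succ0$, the matrix $Z=\Psi^{-1/2}(\Psi^{1/2}\Sigma\Psi^{1/2})^{1/2}\Psi^{-1/2}$ satisfies
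$$Z\Psi Z=\Sigma,\qquad\tau(Z\Psi)=\mathsf F(\Sigma,\Psi),\qquad\|Z\|^2\le\|\Sigma\|\|\Psi^{-1}\|.$$
If also $\Sigma\succ0$, then $\tau(Z^{-1}\Sigma)=\mathsf F(\Sigma,\Psi)$ and $\|Z^{-1}\|^2\le\|\Psi\|\|\Sigma^{-1}\|$.

Part (a) holds because $n\mathsf F$ is the nuclear norm of $U^{\mathsf T}V$ whenever $UU^{\mathsf T}=\Sigma$ and $VV^{\mathsf T}=\Psi$. Part (b) is a direct computation.

## 4 Gaussian Comparison inside the Program

In Sections 4 and 5 we fix a time $t\in\{0,\dots,k+1\}$ and write $\sigma,Q,W$ for $\sigma_t,Q_t,W_t$.

### 4.1 Completing the process to a Gaussian

Let $\Gamma$ be a graph on $a$ tensor positions, called *legs*. Define the order-$a$ tensor
$$\mathcal T_\Gamma=\sum_{\mu\text{ matching in }\Gamma}(-1)^{|\mu|}\,\bigotimes_{e\in\mu}Q\ \otimes\bigotimes_{\text{unmatched legs}}\sigma ,$$
with each factor placed on its own legs. For the complete graph this is $(x^{\otimes a})^\diamond$. For a disjoint union of graphs it is the tensor product. Inclusion–exclusion gives, for $\Gamma'\subseteq\Gamma$ on the same legs,
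$$\mathcal T_{\Gamma'}=\sum_{\mu\text{ matching in }\Gamma\setminus\Gamma'}\ \bigotimes_{e\in\mu}Q\ \otimes\ \mathcal T_{\Gamma-V(\mu)},\tag{4.1}$$
where $V(\mu)$ is the set of legs covered by $\mu$.

**Lemma 4.1 (Completion).** Assume (P.2) and (P.3). There are vectors $g_l=\sigma+w_l$, one per leg and of degree one in the program variables, such that:

1. $\mathbb E_z\bigotimes_lg_l=\mathcal T_\Gamma$ modulo (P.2).
2. For every clique of $\Gamma$, the vectors $g_l$ in the clique have the moments of independent $\mathcal N(0,aLI)$ vectors under $\widetilde{\mathbb E}$, up to degree $D$.

*Proof.* Let $J$ be the identity plus the adjacency matrix of $\Gamma$. Diagonalize $J=\sum_i\theta_iu_iu_i^{\mathsf T}$, where $\theta_i\le a$. Let $\mathbf S=[S_1,\dots,S_t]$ and $\mathbf R=[R,S_{t+1},\dots,S_{k+1}]$, so that $\mathbf S\mathbf S^{\mathsf T}=Q$ and $\mathbf R\mathbf R^{\mathsf T}=L-Q$. Set
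$$(w_l)_l=\sum_iu_i\otimes\big(\sqrt{a-\theta_i}\,\mathbf Sz_i+\sqrt a\,\mathbf Rz_i'\big).$$
As a function of $z$, this is Gaussian with covariance $aL\,I-J\otimes Q$. Isserlis' formula gives the first claim.

For test vectors $y_l$ indexed by a clique, put $y=\sum_l y_l$. Then
$$\mathbb E_z\exp\Big(\sum_l\langle y_l,g_l\rangle\Big)=\exp\Big(\tfrac{aL}2\sum_l\|y_l\|^2\Big)\exp\Big(\langle y,\sigma\rangle-\tfrac12y^{\mathsf T}Qy\Big).$$
Constraint (P.3) with $f=1$ gives $\widetilde{\mathbb E}\,h^\diamond_t=h(0)$ for every $h$. So the last factor has pseudo-expectation $1$, as a power series in $y$ up to degree $D$. ∎

Applying the lemma to a single edge gives, for a deterministic contraction $B$,
$$\|\sigma^{\mathsf T}B\sigma-\operatorname{Tr}(BQ)\|_2\le\|g_1^{\mathsf T}Bg_2\|_2=O(\sqrt n).\tag{4.2}$$

**Lemma 4.2 (Soundness).** For large $n$, every $L$-spread distribution gives a feasible point whose objective is its energy. Every $\delta$-HES distribution is $(1/\delta)$-spread. The program has no duality gap.

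*Proof.* Stop $\mathcal M$ when $\tau(\langle\mathcal M\rangle)$ first reaches $t/k$, for $t\le k$, allowing the value $\infty$. Take time $\infty$ for $t=k+1$. Let $v_t$ and $\Sigma_t$ be the increments of $\mathcal M$ and $\langle\mathcal M\rangle$, and let $S_t,R,\omega_t$ be the appropriate square roots.

By Itô's formula, $(e^{-\frac12\langle\langle\mathcal M\rangle,\nabla^2\rangle}h)(\mathcal M)$ is a local martingale. It is bounded in $L^2$ because $\langle\mathcal M\rangle\preceq LI$. Optional stopping gives (P.3). By (4.2),
$$\mathbb E\,\tau(\Sigma_{k+1})=\mathbb E\big(\tau(\langle\mathcal M\rangle_\infty)-1\big)_+\le n^{-1/3}+O(n^{-1/2})\le n^{-1/4}.$$

For a HES distribution, realize each step by a Brownian motion run for unit time. Then $\langle\mathcal M\rangle_\infty\preceq I/\delta$ and $\tau(\langle\mathcal M\rangle_\infty)=1$, and (4.2) gives the radius condition.

Finally, the equations bound the moments of $S_t,R,\omega_t$, and Lemma 4.1 bounds those of $\sigma_t$. By Lemma 3.1 the feasible set is compact. It is nonempty, so strong duality holds. ∎

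### 4.2 Tame expressions

A *label* is a triple $\ell=(\alpha,i,j)$ with $i\ne j$ in $[p_\alpha]$. Its *reverse* is $(\alpha,j,i)$.

The *slice* $X_\ell(g)$ is the $n\times n$ matrix obtained from $n^{-(p_\alpha-1)/2}G_\alpha$ as follows. Mode $i$ indexes rows, mode $j$ indexes columns, and every other mode $l$ is a leg contracted with $A_{\alpha l}g_l$. For fixed $g$, its entries are independent centered Gaussians of variance $n^{-1}\prod_l(\|A_{\alpha l}g_l\|^2/n)$.

The *letter* $V_\ell$ is $\mathbb E_zX_\ell(g)$, where the legs form a clique. Then
$$W=\sum_{\ell=(\alpha,i,j)}\gamma_\alpha\,A_{\alpha i}^{\mathsf T}V_\ell A_{\alpha j}.\tag{4.3}$$
We also use slices and letters in which $G_\alpha$ is replaced by another tensor with i.i.d. centered Gaussian entries of bounded variance. Such tensors count as disorder.

Define
$$[X]_r=\Big(\mathbb E_{\rm disorder}\ \sup_{\widetilde{\mathbb E}}\|X\|_r^r\Big)^{1/r}.$$
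The conclusions of Lemma 3.1 pass to $[\cdot]_r$. By Jensen's inequality, conditional expectation over the disorder does not increase $[\cdot]_r$.

By Lemma 4.1 and Section 3.1, the following *atoms* have $[\cdot]_r=O(1)$:

- bounded deterministic matrices, and $Q$;
- slices whose legs form a clique;
- the matrices $\operatorname{diag}(A_{\alpha l}g_l)$.

Call an expression *tame* if it is built from boundedly many atoms by sums, products, transposes, traces and averages. An *average* is over $z$, or is a conditional expectation over the disorder. Tame expressions have $[\cdot]_r=O(1)$. Examples are letters and the scalars $\langle Ag_l,A'g_{l'}\rangle/n$.

For a word of length $m$ we will only need norms of order $O_p(1)$ of products of $O_p(m)$ atoms. So **degree $D\ge C_pm$ suffices throughout**.

A *small term* is an average of $\tau(EN)$, where $N$ is tame and $[E]_2=o(1)$.

**Lemma 4.3.** If a tame scalar $s$ is a sum of boundedly many small terms, then $[s]_2=o(1)$.

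*Proof.* The number $\widetilde{\mathbb E}s^2$ is a sum of averages of $\phi(ENs)\le\|E\|_2\|Ns\|_2$. Hence $[s]_2^2\le\sum[E]_2[Ns]_2=o(1)$. ∎

### 4.3 Spectral certificates

In this subsection $g$ is a family of legs forming a clique. Matrices are polynomials in $g$ with coefficients depending on the disorder. The norm $|\cdot|_r$ is computed with $g$ truly Gaussian and independent of the disorder.

**Lemma 4.4.** Let $u,u'$ be polynomial vectors in the program variables with $\|u\|^2\le\beta$ and $\|u'\|^2\le\beta'$ provably.

(a) If $T$ has sides at most $n^{2p}$, then
$$\mathbb E\sup_{\widetilde{\mathbb E}}\widetilde{\mathbb E}\|Tu\|^2\le2\beta n^{1/25}|T|_{r_0}^2 .$$

(b) Let $\Xi_1,\dots,\Xi_N$ be i.i.d. parts of the disorder, independent of the remainder. Let $F_a=F(\Xi_a)$ have sides at most $n^p$, where $F$ may depend on that remainder. Then
$$\mathbb E\sup_{\widetilde{\mathbb E}}\widetilde{\mathbb E}\sum_a(u'^{\mathsf T}F_au)^2\le C\beta\beta'n^{1/25}\sqrt N\,|F_1|_{2r_0}^2+N\,\mathbb E\sup_{\widetilde{\mathbb E}}\widetilde{\mathbb E}\,\mathbb E_{\Xi_1}(u'^{\mathsf T}F_1u)^2.$$

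*Proof.* (a) For $\lambda>0$, the polynomial $\lambda^2+\lambda^{2-r_0}y^{r_0/2}-y$ is nonnegative on $\mathbb R$, so it is a sum of squares. Substituting $y=T^{\mathsf T}T$ and using Cauchy–Schwarz gives the provable inequality
$$\|Tu\|^2\le\beta\big(\lambda^2+\lambda^{2-r_0}\operatorname{Tr}(T^{\mathsf T}T)^{r_0/2}\big).$$
The right side involves only $g$, so its pseudo-expectation is a true Gaussian expectation. Take $\lambda^{r_0}=\mathbb E_g\operatorname{Tr}(T^{\mathsf T}T)^{r_0/2}$ and average over the disorder.

(b) Put $Z=\sum_a(F_a\otimes F_a-\mathbb E_{\Xi_a}F_a\otimes F_a)$. The sum to be bounded equals
$$(u'\otimes u')^{\mathsf T}Z(u\otimes u)+N\,\mathbb E_{\Xi_1}(u'^{\mathsf T}F_1u)^2.$$
Fact 3.2(a) gives $|Z|_{r_0}\le Cn^{1/50}\sqrt N\,|F_1|_{2r_0}^2$. Apply Cauchy–Schwarz and then (a) to $Z$. ∎

A *chord* is a pair of legs contracted with $Q$. It inserts a matrix $K$ as in (3.1) between two modes of the disorder. In the next two proofs, $\lesssim$ hides a factor $Cn^{1/10}$.

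**Lemma 4.5 (Chords between two slices).** Let $X,X'$ be slices with independent tensors. Let $M$ be a product of bounded deterministic matrices and slices whose tensors are independent of those two.

Form $E$ from $XMX'$ by joining $\kappa\ge1$ legs of $X$ to $\kappa$ legs of $X'$ with chords. If all remaining legs form a clique, then $[E]_2=o(1)$.

*Proof.* Condition on $g$ and contract the remaining legs. This gives
$$E_{ac}=n^{-\kappa-1}\rho\rho'\sum_{b,b'}\ \sum_{I,J\in[n]^\kappa}M_{bb'}\,Y_{a,b,I}\,Y'_{b',c,J}\prod_{s=1}^\kappa K_s(I_s,J_s).$$
Here $Y,Y'$ are independent standard Gaussian arrays, independent of $M$. The numbers $\rho,\rho'$ are constant multiples of products of norms $\|Ag_l\|/\sqrt n$. They have bounded moments, as does $\|M\|_F/\sqrt n$. The entries of $\rho Y$ and $\rho'Y'$, and the scalar $\rho^2$, are polynomials in $g$.

Let $u$ be the tensor product of the first $\lceil\kappa/2\rceil$ matrices $K_s$, viewed as a vector. Let $u'$ be the tensor product of the others. By (3.1) we may take $\beta\beta'=(L^2n)^\kappa$.

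*Odd $\kappa$.* Arrange the coefficients into a matrix $T$. Its columns are indexed by the coordinates of $u$, and its rows by $(a,c)$ and the coordinates of $u'$. Provably $\|E\|_F^2\le\beta'\|Tu\|^2$.

The matrix $T$ is $n^{-\kappa-1}\rho\rho'$ times a sum as in Fact 3.2(b), with $N=n^{(\kappa+1)/2}$. By Lemma 4.4(a),
$$[E]_2^2\lesssim n^{-1}\cdot n^\kappa\cdot\big(n^{-2\kappa-2}\cdot n\cdot n^{\kappa+1}\big)=n^{-1}.$$

*Even $\kappa$.* Fix $c$ and write $E_{ac}=u'^{\mathsf T}F_au$. Here $F_a$ depends on the tensor of $X$ only through the part $\Xi_a$ with row index $a$. Fact 3.2(b) applies with $N=n^{\kappa/2}$. So the first term of Lemma 4.4(b), for the sum over $a\in[n]$, is
$$\lesssim n^\kappa\cdot\sqrt n\cdot\big(n^{-2\kappa-2}\cdot n\cdot n^\kappa\big)=n^{-1/2}.$$

For the second term, put $\zeta_{b,J}=n^{-(\kappa+1)/2}\rho'\sum_{b'}M_{bb'}Y'_{b',c,J}$. By (3.1), provably
$$\mathbb E_{\Xi_a}E_{ac}^2=n^{-\kappa-1}\rho^2\sum_b\|(K_1\otimes\dots\otimes K_\kappa)\zeta_{b,\cdot}\|^2\le n^{-\kappa-1}L^{2\kappa}\rho^2\|\zeta\|^2.$$
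The right side involves only $g$ and the disorder, and $\mathbb E\,\rho^2\|\zeta\|^2=O(1)$. So the second term is $O(n^{-\kappa})$. Averaging over $c$ gives $[E]_2^2\lesssim n^{-1/2}$. ∎

**Lemma 4.6 (Chords within one tensor).** In a term of $H/n$, join $\kappa\ge2$ disjoint pairs of legs by chords, and let the other legs form a clique. The resulting scalar $E$ has $[E]_2=o(1)$.

*Proof.* Now $E=n^{-1/2-\kappa}\rho\,\langle Y,K_1\otimes\dots\otimes K_\kappa\rangle$, where $Y$ is a standard Gaussian array.

If $\kappa$ is even, view $Y$ as an $n^\kappa\times n^\kappa$ matrix with half of the chords on each side. Lemma 4.4(a) gives $[E]_2^2\lesssim n^{-1-2\kappa}\cdot n^\kappa\cdot n^\kappa=n^{-1}$.

If $\kappa$ is odd, apply Cauchy–Schwarz to $K_1$ and split the other chords evenly into $u$ and $u'$. This gives
$$E^2\le L^2n\sum_{a\in[n]^2}(u'^{\mathsf T}F_au)^2,$$
where $F_a$ is $n^{-1/2-\kappa}\rho$ times a standard Gaussian matrix of side $n^{\kappa-1}$. Lemma 4.4(b) with $N=n^2$ gives
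$$[E]_2^2\lesssim n\big(n^{\kappa-1}\cdot n\cdot n^{-2-\kappa}+n^2\cdot n^{-1-2\kappa}\cdot n^{\kappa-1}\big)=n^{-1}+n^{1-\kappa}.\qquad∎$$

## 5 Certifiable Semicircle Moments of the Hessian

**Theorem 5.1.** Let $P(x)=C_0xC_1\cdots xC_m$, where the $C_h$ are bounded deterministic matrices. If $D\ge C_pm$, then
$$\big[\tau(P(W))-\mathfrak m_{\Phi_Q}(P)\big]_2=o(1).$$

We first treat words whose letters have independent disorder. We then contract a pair of letters that share their disorder.

### 5.1 Independent letters

**Lemma 5.2.** If $m\ge1$ and the letters $V_1,\dots,V_m$ have independent tensors, then $[\tau(V_1C_1\cdots V_mC_m)]_2=o(1)$.

*Proof.* The trace is a linear function of $\mathcal T_{\Gamma_0}$, where $\Gamma_0$ is the disjoint union of one clique per letter. List the pairs $h<h'$ in order of increasing $h'-h$. At the stage for $(h,h')$, add all edges between the legs of letters $h$ and $h'$. The final graph is complete.

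By (4.1), each stage contributes one term for every nonempty matching between the legs of $h$ and $h'$. At that stage all shorter pairs have been joined, so the legs of letters $h,\dots,h'$ form a clique.

Apply Lemma 4.1 to the current graph with the matched legs removed. The term becomes $\mathbb E_z\tau(EN)$. Here $E$ is the product from letter $h$ to letter $h'$ with its chords, and $N$ is the tame product of the other factors. By Lemma 4.5 this is a small term.

What remains is the term for the complete graph, $\mathbb E_z\tau(X_1(g)C_1\cdots X_m(g)C_m)$, in which all legs are jointly Gaussian. Condition on everything except the first tensor. This shows that the trace has second moment $O(n^{-2})$, so it too is a small term. Lemma 4.3 finishes the proof. ∎

### 5.2 Contracting a pair

**Lemma 5.3.** Let $V,V'$ be letters with labels $\ell=(\alpha,i,j)$ and $\ell'=(\alpha,i',j')$ that share a standard Gaussian tensor $G'$. Let $M$ be a product of letters and bounded deterministic matrices not involving $G'$. Then
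$$\mathbb E_{G'}[VMV']=\mathbf 1\{\ell'\text{ reverses }\ell\}\;\tau(M)\prod_{l\ne i,j}\tau(B_{\alpha l}Q)\;I+\sum\mathbb E_z[EN].$$
The last sum has boundedly many terms, each with $N$ tame and $[E]_2=o(1)$.

*Proof.* Apply Lemma 4.1 to two disjoint cliques, giving vectors $g_l$ and $g'_l$. Put $y_l=A_{\alpha l}g_l$ and $y_l'=A_{\alpha l}g_l'$.

The expectation over $G'$ pairs each mode with the same mode of the other copy. Modes outside $\{i,j,i',j'\}$ give the tame scalar $\theta=\prod_l\langle y_l,y_l'\rangle/n$. The other modes give the following matrix $E$.

| Case | $E$ |
|---|---|
| $i'=j,\ j'=i$ | $\tau(M)\,I$ |
| $i'=i,\ j'=j$ | $n^{-1}M^{\mathsf T}$ |
| $i'=j,\ j'\ne i$ | $n^{-1}\tau(M)\,y_i'y_{j'}^{\mathsf T}$ |
| $j'=i,\ i'\ne j$ | $n^{-2}(y_j'^{\mathsf T}My_{i'})\,I$ |
| $i'=i,\ j'\ne j$ | $n^{-2}M^{\mathsf T}y_j'y_{j'}^{\mathsf T}$ |
| $j'=j,\ i'\ne i$ | $n^{-2}y_i'(My_{i'})^{\mathsf T}$ |
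| $\{i,j\}\cap\{i',j'\}=\emptyset$ | $n^{-3}(y_j'^{\mathsf T}My_{i'})\,y_i'y_{j'}^{\mathsf T}$ |

In every row but the first, Cauchy–Schwarz proves
$$\tau(EE^{\mathsf T})\le n^{-1}\,\tau(MM^{\mathsf T})\prod(\|y\|^2/n),$$
with the product over the vectors that appear. Hence $[E]_2=O(n^{-1/2})$.

In the first row we replace the factors of $\theta$ by $\tau(B_{\alpha l}Q)$, one at a time. Write $B=B_{\alpha l}$, $g_l=\sigma+w$ and $g_l'=\sigma+w'$. Then
$$\langle y_l,y_l'\rangle-\operatorname{Tr}(BQ)=\big(\sigma^{\mathsf T}B\sigma-\operatorname{Tr}(BQ)\big)+\sigma^{\mathsf T}B(w+w')+w^{\mathsf T}Bw'.$$
The first summand has $\|\cdot\|_2=O(\sqrt n)$ by (4.2). So do the other two. Indeed, $w$ and $w'$ are independent as functions of $z$, their covariances are provably $\preceq O(1)I$, and $\widetilde{\mathbb E}\|\sigma\|^2\le Ln$. Each replacement therefore costs a scalar of norm $O(n^{-1/2})$ times a tame factor. ∎

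### 5.3 Proof of Theorem 5.1

By (4.3) and cyclicity, $\tau(P(W))$ is a bounded sum of traces $\tau(V_1C_1\cdots V_mC_m)$, with the matrices $A_{\alpha l}$ absorbed into the $C_h$. Such a trace is a multilinear function $f(G_{\alpha_1},\dots,G_{\alpha_m})$.

**Decoupling.** Let $\pi$ be a partial matching of $[m]$ that pairs only positions with the same $\alpha$. Define tensors $G_h^\pi$ as follows.

- The two positions of each pair share a fresh standard Gaussian tensor.
- An unmatched position gets $G_{\alpha_h}+\Delta_h$. The $\Delta_h$ are fresh centered Gaussian tensors with $\operatorname{Cov}(\Delta_h,\Delta_{h'})=(m\mathbf 1_{h=h'}-\mathbf 1_{\alpha_h=\alpha_{h'}})\,\mathrm{Id}$.

The tensors at unmatched positions are then independent, with entries of variance $m$. We claim that
$$f(G_{\alpha_1},\dots,G_{\alpha_m})=\sum_\pi\mathbb E\big[f(G_1^\pi,\dots,G_m^\pi)\mid G\big].$$
By Isserlis' formula, the term for $\pi$ is the sum, over matchings $\mu$ of the unmatched positions, of $(-1)^{|\mu|}$ times the contraction of $f$ along $\pi\cup\mu$. Every nonempty matching receives total coefficient zero, which proves the claim.

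**Reduction.** Fix $\pi$ and repeat the following while letters remain.

- If no pair remains, the trace of the remaining word has vanishing norm by Lemma 5.2. We are left with a small term.
- Otherwise take a pair $h<h'$ with $h'-h$ minimal and apply Lemma 5.3. Its errors are small terms.
- If there is a letter between $h$ and $h'$, the letters in between have independent tensors, by minimality. Then $[\tau(M)]_2=o(1)$ by Lemma 5.2, so the main term is small too.
- If $h'=h+1$ and the labels are not reverses, there is no main term. If they are reverses, the main term is the word with this pair deleted, times the tame scalar $\tau(C_h)\prod_{l\ne i,j}\tau(B_{\alpha l}Q)$. Continue with the shorter word.

A contribution other than small terms survives only if $\pi$ is a noncrossing perfect matching that pairs reverse labels. Summed over labels, deleting an adjacent pair replaces $WCW$ by
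$$\sum_{(\alpha,i,j)}\gamma_\alpha^2\,\tau(A_{\alpha j}CA_{\alpha j}^{\mathsf T})\Big(\prod_{l\ne i,j}\tau(B_{\alpha l}Q)\Big)A_{\alpha i}^{\mathsf T}A_{\alpha i}=\Phi_Q(C).$$
So the surviving contributions add up to $\mathfrak m_{\Phi_Q}(P)$. The difference is tame and is a sum of small terms, and Lemma 4.3 applies. ∎

## 6 Certifying the Energy

### 6.1 Reduction to the Hessian

**Lemma 6.1.** For $D\ge C_p$, every feasible pseudo-expectation satisfies
$$\widetilde{\mathbb E}\,H(\sigma_{k+1})/n=\tfrac12\sum_{t=1}^k\widetilde{\mathbb E}\,\tau(\Sigma_tW_t)+o(1).$$

*Proof.* Work at time $k+1$ and invert the Wick ordering:
$$H(\sigma)=\sum_{\kappa\ge0}\frac1{2^\kappa\kappa!}\big\langle Q^{\otimes\kappa},(\nabla^{2\kappa}H)^\diamond\big\rangle .$$
The term $\kappa=0$ has pseudo-expectation $H(0)=0$. The terms with $\kappa\ge2$ contribute $o(n)$, by Lemmas 4.1 and 4.6.

The term $\kappa=1$ is $\frac n2\sum_{t\le k+1}\tau(\Sigma_tW_{k+1})$. By (P.3), we may replace $W_{k+1}$ by $W_t$ in the $t$-th summand under $\widetilde{\mathbb E}$. The last summand is $o(1)$, because $W_{k+1}$ is tame and $\|\Sigma_{k+1}\|_2^2\le L\,\widetilde{\mathbb E}\,\tau(\Sigma_{k+1})\le Ln^{-1/4}$. ∎

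### 6.2 The isotropic model: proof of Theorem 1.2(1)

Let $\eta=\varepsilon/10$ and $m=\lceil\eta^{-1/2}\log(4Lk/\eta)\rceil$. Since $\cosh\sqrt\eta\le1+\eta$, the Chebyshev polynomial $T_m$ satisfies
$$T_m(1+\eta)^2\ge\cosh^2(m\sqrt\eta)\ge Lk/\eta .$$

Fix $1\le t\le k$. Put $e=2\sqrt{\nu''(t/k)}$, $\lambda=(1+\eta)e$ and $\psi(x)=T_m(x/e)^2/T_m(1+\eta)^2$. As $T_m(y)/y$ is nondecreasing for $y\ge1$, the polynomial $\lambda(1+\psi(x))-x$ is nonnegative on $\mathbb R$. So it is a sum of squares, and provably
$$\tau(\Sigma_tW_t)\le\lambda/k+\lambda L\,\tau(\psi(W_t)).$$

By Theorem 5.1, $\widetilde{\mathbb E}\,\tau(\psi(W_t))=\widetilde{\mathbb E}\,P(\tau(Q_t))+o(1)$. Here the polynomial $P(q)$ is the mean of $\psi$ under the semicircle law of variance $\nu''(q)$. For $q\in[0,t/k]$ this law lives on $[-e,e]$, so $P(q)\le\eta/(Lk)$.

Both $\tau(Q_t)$ and $t/k-\tau(Q_t)$ are provably nonnegative. By the Markov–Lukács representation of polynomials nonnegative on an interval, $P(\tau(Q_t))\le\eta/(Lk)$ is provable in degree $O_p(m)$. Lemma 6.1 now gives
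$$\mathsf{SDP}_{k,L,D}\le(1+\eta)^2\,\frac1k\sum_{t=1}^k\sqrt{\nu''(t/k)}+o(1).$$

Since $\nu''(q)\ge q^{p-2}\nu''(1)$, we have $\sqrt{\nu''(1)}\le\frac p2\mathsf{ALG}$. So the upper and lower Riemann sums of $\sqrt{\nu''}$ are within $\frac p{2k}\mathsf{ALG}\le\frac\varepsilon2\mathsf{ALG}$ of the integral. Finally, $(1+\varepsilon/10)^2(1+\varepsilon/2)\le1+0.82\,\varepsilon$, and the degree used is $O_p(m)$. ∎

### 6.3 Anisotropic models: proof of Theorem 1.3(1)

The process may now choose at random how to divide its variance among subspaces. We localize on this choice.

Let $\mathcal K$ be the feasible set in (2.3). For $\boldsymbol\Sigma=(\Sigma_1,\dots,\Sigma_k)$, let $\mathbf a(\boldsymbol\Sigma)$ list the numbers $\tau(B_{\alpha l}\Sigma_t)$. It lies in a cube $\mathcal B=[0,1/k]^{d}$ of bounded dimension. The map $\Phi_{Q_t}$ depends polynomially on $\mathbf a$, and we write it as $\Phi_{t,\mathbf a}$. For $\mathbf x\in\mathcal B$ and matrices $Z_t\succ0$, put
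$$Y_t=Z_t^{-1}+\Phi_{t,\mathbf x}(Z_t),\qquad\mathcal J(\mathbf Z,\boldsymbol\Sigma,\mathbf x)=\tfrac12\sum_{t\le k}\tau(Y_t\Sigma_t).$$

**Dual matrices.** Given $\boldsymbol\Sigma\in\mathcal K$, choose $Z_t$ by Fact 3.3(b) for the pair $\Sigma_t+\theta I$ and $\Phi_{Q_t}(\Sigma_t)+\theta I$. Self-adjointness of $\Phi$ and Fact 3.3(a) give
$$\mathcal J(\mathbf Z,\boldsymbol\Sigma,\mathbf a(\boldsymbol\Sigma))\le\mathsf{ALG}_{k,L}+O(k\sqrt\theta).$$
Fix $\theta$ so that the error is at most $\varepsilon$. These $\mathbf Z$ lie in $\mathcal Z=\{cI\preceq Z_t\preceq c^{-1}I\text{ for all }t\}$, with $c>0$ independent of $n$.

On $\mathcal Z\times\mathcal K$, the function $\mathcal J$ is $O(1)$-Lipschitz in $\mathbf x$. So for a large constant $\Lambda$ and every $\mathbf x\in\mathcal B$,
$$\max_{\boldsymbol\Sigma\in\mathcal K}\min_{\mathbf Z\in\mathcal Z}\Big\{\mathcal J(\mathbf Z,\boldsymbol\Sigma,\mathbf x)-\Lambda\|\mathbf a(\boldsymbol\Sigma)-\mathbf x\|^2\Big\}\le\mathsf{ALG}_{k,L}+2\varepsilon .$$
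The expression is convex in $\mathbf Z$ and concave in $\boldsymbol\Sigma$. The minimax theorem gives one deterministic $\mathbf Z^{\mathbf x}$ that works for all $\boldsymbol\Sigma\in\mathcal K$. Write $Y_t^{\mathbf x}$ for the corresponding matrices.

**Localization.** Let $b_{\mathbf x}(\mathbf a)$ be the product Bernstein basis of order $N$ on $\mathcal B$, indexed by grid points $\mathbf x$. Evaluate it at $\mathbf a=\mathbf a(\boldsymbol\Sigma)$ in the program variables. Each coordinate of $\mathbf a$ provably lies in $[0,1/k]$, so provably
$$b_{\mathbf x}\ge0,\qquad\sum_{\mathbf x}b_{\mathbf x}=1,\qquad\sum_{\mathbf x}b_{\mathbf x}\|\mathbf a-\mathbf x\|^2\le d/N.\tag{6.1}$$
If $\widetilde{\mathbb E}\,b_{\mathbf x}>0$, the numerical tuple $\widetilde{\mathbb E}[b_{\mathbf x}\boldsymbol\Sigma]/\widetilde{\mathbb E}\,b_{\mathbf x}$ lies in $\mathcal K$. Otherwise $\widetilde{\mathbb E}[b_{\mathbf x}\boldsymbol\Sigma]=0$. Apply the minimax bound to each such tuple, and then use Cauchy–Schwarz and (6.1):
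$$\tfrac12\sum_{\mathbf x,t}\widetilde{\mathbb E}\big[b_{\mathbf x}\,\tau(Y^{\mathbf x}_t\Sigma_t)\big]\le\mathsf{ALG}_{k,L}+2\varepsilon+\Lambda d/N.\tag{6.2}$$

**The spectral edge.** In the free model for $\Phi_{t,\mathbf x}$, inequality (3.2) places the spectrum of $\mathsf s-Y_t^{\mathbf x}$ in $[-C_1,0]$, for a constant $C_1$ independent of $N$.

Let $\varepsilon'=\varepsilon/(kL)$ and $\psi(y)=\varepsilon'(1+y/C_1)^{2m}$, where $2m\ge C_1/\varepsilon'$. Then $\psi(y)\ge\max(y,0)$ on $\mathbb R$, and $\psi\le\varepsilon'$ on $[-C_1,0]$. So provably
$$\tau\big(\Sigma_t(W_t-Y_t^{\mathbf x})\big)\le L\,\tau\big(\psi(W_t-Y_t^{\mathbf x})\big).$$

By Theorem 5.1, the last trace is within $o(1)$ of a polynomial $P_{t,\mathbf x}(\mathbf a)$ in the norm $[\cdot]_2$. Its degree and coefficients are bounded independently of $n$ and $N$, and $P_{t,\mathbf x}(\mathbf x)\le\varepsilon'$.

Write $P_{t,\mathbf x}(\mathbf a)-P_{t,\mathbf x}(\mathbf x)=\langle\mathbf a-\mathbf x,\mathbf r_{\mathbf x}(\mathbf a)\rangle$, where $\mathbf r_{\mathbf x}$ is a polynomial with bounded coefficients. Provably $\|\mathbf r_{\mathbf x}(\mathbf a)\|^2=O(1)$. Cauchy–Schwarz and (6.1) give
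$$\sum_{\mathbf x}\widetilde{\mathbb E}\big[b_{\mathbf x}\,\tau(\Sigma_t(W_t-Y_t^{\mathbf x}))\big]\le L\big(\varepsilon'+O(N^{-1/2})\big)+o(1).$$

Choose $N$ large, and then $D$ large enough for all these steps. Together with (6.2) and Lemma 6.1, this gives $\mathsf{SDP}_{k,L,D}\le\mathsf{ALG}_{k,L}+4\varepsilon+o(1)$. Rescale $\varepsilon$. ∎

## 7 Feasibility

A $k$-step HES process is a feasible point of every degree, with $L=1/\delta$ and $\Sigma_{k+1}=0$. So Theorem 5.1 and Lemma 6.1 apply to it. Since $\Sigma_t$ is chosen before step $t$, its energy is
$$\tfrac12\sum_{t=1}^k\mathbb E\,\tau(\Sigma_tW_{t-1})+o(1).\tag{7.1}$$
Below, convergence is with respect to the disorder and the path together. Convergence in $L^1$ implies that the expectation over the path converges in probability over the disorder.

### 7.1 Proof of Theorem 1.2(2)

Let $\delta=\varepsilon^{3/2}/24$. Let $\Sigma_t$ be the projection onto the top $\lceil\delta n\rceil$ eigenvectors of $W_{t-1}$, scaled so that $\tau(\Sigma_t)=1/k$. This defines a $\delta$-HES process.

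By Theorem 5.1, the spectral distribution of $W_{t-1}$ converges in probability to the semicircle law of variance $\nu''((t-1)/k)$. The semicircle law on $[-1,1]$ gives $[1-\varepsilon/4,1]$ mass at least $\frac4{3\pi}(\varepsilon/4)^{3/2}>\delta$.

Hence $\tau(\Sigma_tW_{t-1})$ converges to a limit that is at least $\frac2k(1-\varepsilon/4)\sqrt{\nu''((t-1)/k)}$. It is bounded in $L^2$, so it converges in $L^1$. By (7.1) and the Riemann sum estimate of Section 6.2, the energy is at least $(1-\varepsilon/4)(1-\varepsilon/2)\mathsf{ALG}-o(1)$. ∎

### 7.2 Proof of Theorem 1.3(2)

**Normalizations.** Take a maximizer $(\Sigma_t^0)$ of (2.3), with partial sums $Q_t^0$. Add multiples of $I$ so that $\tau(\Sigma^0_t)=1/k$.

Also add to $H$ an independent isotropic quadratic term with a small weight $\theta$. With high probability this changes the energy of every HES distribution by at most $3\theta$, by the operator norm of a Gaussian matrix. It adds $2\theta^2\tau(X)I$ to $\Phi_Q(X)$. Neither change decreases the sum in (2.3).

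Put $\Psi_t=\Phi_{Q^0_{t-1}}(\Sigma_t^0)\succeq(2\theta^2/k)I$. The matrix $\Phi_{Q_t^0}(\Sigma_t^0)-\Psi_t$ is PSD with normalized trace $O(k^{-2})$. Fact 3.3(a) therefore gives
$$\sum_t\mathsf F(\Sigma_t^0,\Psi_t)\ge\mathsf{ALG}_{k,L}-Ck^{-1/2}.\tag{7.2}$$

**One step in the free model.** Fix $t$, and write $\Sigma=\Sigma_t^0$, $\Psi=\Psi_t$ and $\Phi=\Phi_{Q_{t-1}^0}$. Take $Z$ from Fact 3.3(b); its norm is bounded. Define polynomials
$$U_{-1}=0,\qquad U_0=\Sigma^{1/2},\qquad U_{m+1}(x)=Zx\,U_m(x)-Z\Phi(Z)\,U_{m-1}(x).$$
By induction, $e_m:=U_m(\mathsf s)\iota=(Z\mathsf a)^m\iota\,\Sigma^{1/2}$, which takes values in level $m$ of the Fock space.

We claim that $\tau(e_m^*Xe_m)=\tau(\Sigma X)$ for all matrices $X$. This is clear for $m=0$, and inductively
$$\tau(e_{m+1}^*Xe_{m+1})=\tau\big(\Sigma\,\Phi(ZXZ)\big)=\tau(Z\Psi ZX)=\tau(\Sigma X).$$
It follows that $\tau(e_{m+1}^*\mathsf se_m)=\tau(\Sigma\,\Phi(Z))=\mathsf F(\Sigma,\Psi)$. So $U=N^{-1/2}\sum_{m=0}^{N-1}U_m$ satisfies
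$$\mathfrak m_\Phi(U^*XU)=\tau(\Sigma X),\qquad\mathfrak m_\Phi(U^*xU)=2(1-1/N)\,\mathsf F(\Sigma,\Psi).\tag{7.3}$$
Moreover $\|U(\mathsf s)\|^2\le C_2$, for a constant $C_2$ independent of $n$ and $t$.

**The process.** Put $\widehat\Sigma_t=U(W_{t-1})U(W_{t-1})^{\mathsf T}$. Cap its eigenvalues at $2C_2$. Then scale it down, or add a multiple of $I$, to reach normalized trace $1/k$. Call the result $\Sigma_t$. This defines a $\delta$-HES process with $\delta=1/(2C_2k+1)$.

Assume inductively that $\tau(B_{\alpha l}(Q_{t-1}-Q^0_{t-1}))\to0$ in probability for all $\alpha,l$. By Theorem 5.1, $\tau(P(W_{t-1}))-\mathfrak m_\Phi(P)\to0$ in $L^2$ for every $P$ of bounded degree and coefficients. For every $m\ge2$,
$$\mathbb E\,\tau\big((\widehat\Sigma_t-2C_2)_+^2\big)\le(2C_2)^{2-m}\,\mathbb E\,\tau(\widehat\Sigma_t^m)\le4C_2^2\,2^{-m}+o(1).$$
So the left side tends to $0$. Also $\tau(\widehat\Sigma_t)\to1/k$ in $L^2$, by (7.3). Hence $\mathbb E\,\tau((\Sigma_t-\widehat\Sigma_t)^2)\to0$.

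By (7.3) again, $\tau(B_{\alpha l}(\Sigma_t-\Sigma_t^0))\to0$, which continues the induction. Likewise
$$\tau(\Sigma_tW_{t-1})-2(1-1/N)\,\mathsf F(\Sigma_t^0,\Psi_t)\to0\quad\text{in }L^1 .$$
Combine (7.1) and (7.2), with $\theta$ small and $N$ large. ∎

## 8 Multi-Species Models

Let $\Pi_s$ be finitely many orthogonal projections summing to $I$, with $\tau(\Pi_s)\to\lambda_s>0$. Suppose that $A_{\alpha l}=\Pi_{s(\alpha,l)}$, and put $\xi(q)=\sum_\alpha\gamma_\alpha^2\prod_lq_{s(\alpha,l)}$. Define
$$\mathsf{ALG}_{\rm ms}=\sup_q\int_0^1\sum_s\sqrt{\lambda_s\,\dot q_s\,\tfrac d{du}\partial_s\xi(q(u))}\;du .$$
The supremum is over coordinatewise nondecreasing Lipschitz paths with $q(0)=0$ and $\sum_s\dot q_s\le1$. This is the zero-field functional of [HS23a], with $q_s/\lambda_s$ as their radius schedule. We also maximize over the endpoint, because our domain is a single sphere.

**Corollary 8.1.** For every $\varepsilon>0$ there are $k,L,D$ such that, with probability $1-o(1)$, both $\mathsf{SDP}_{k,L,D}(H)$ and the best energy of a $(1/L)$-HES distribution are within $\varepsilon$ of $\mathsf{ALG}_{\rm ms}$.

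*Proof.* Put $a_s=\tau(\Pi_s\Sigma)$ and $q_s=\tau(\Pi_sQ)$. Then $\Phi_Q(\Sigma)=\sum_s(\nabla^2\xi(q)a)_s\Pi_s$. Subadditivity of $\mathsf F$ and Cauchy–Schwarz give
$$\mathsf F(\Sigma,\Phi_Q(\Sigma))\le\sum_s\sqrt{\tau(\Pi_s)\,a_s\,(\nabla^2\xi(q)a)_s}.$$
Equality holds for $\Sigma=\sum_sa_s\Pi_s/\tau(\Pi_s)$. Such matrices satisfy $Q_k\preceq LI$ when $L>1/\min_s\lambda_s$ and $n$ is large. So $\mathsf{ALG}_{k,L}$ is, up to $o(1)$, the maximum of a right-endpoint discretization of the integral.

The entries of $\nabla^2\xi$ are nondecreasing. By Cauchy–Schwarz on each time interval, the discretization dominates the integral along any path. Along a piecewise linear path it exceeds the integral by $O(k^{-1/2})$. Therefore
$$\mathsf{ALG}_{k,L}=\mathsf{ALG}_{\rm ms}+O(k^{-1/2})+o(1),$$
with an implied constant independent of $L$.

Choose $k$ large and obtain $\delta$ from Theorem 1.3(2). Then apply Theorem 1.3(1) with $L$ enlarged to at least $1/\delta$, and use Lemma 4.2. ∎

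## 9 Discussion

**Rounding.** The conjecture of [SS24] also asks for a rounding scheme, for more general Gaussian processes, and for optimality among all efficient algorithms. We do not address these. The process of Section 7.2 uses the matrices $A_{\alpha l}$, although the program does not.

**Fixed entropy.** In Theorem 1.3, the process that matches the level-$L$ bound may need $1/\delta>L$. We do not determine the exact value of the program at a fixed $L$.

**The hypercube and external fields.** Both remain open. On the cube [SS24, Open Question 1.8], one would need Theorem 5.1 with diagonal matrices $C_h$ that depend on the process. Our proof uses that the $C_h$ are deterministic.

## References

- [BBvH23] A. Bandeira, M. Boedihardjo, R. van Handel. Matrix concentration inequalities and free probability. *Invent. Math.* 234, 2023.
- [BGL17] V. Bhattiprolu, V. Guruswami, E. Lee. Sum-of-squares certificates for maxima of random tensors on the sphere. APPROX/RANDOM 2017.
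- [CS17] W.-K. Chen, A. Sen. Parisi formula, disorder chaos and fluctuation for the ground state energy in the spherical mixed $p$-spin models. *Comm. Math. Phys.* 350, 2017.
- [CY26] B. Collins, Y. Yamagishi. A Sudakov–Fernique proof of Lehner-type edge bounds for matrix-valued GUE sums. arXiv:2606.21137.
- [DHPT24] I. Diakonikolas, S. Hopkins, A. Pensia, S. Tiegel. SoS certifiability of subgaussian distributions and its algorithmic applications. 2024.
- [FT14] P. Forrester, C. Thompson. The Golden–Thompson inequality: historical aspects and random matrix applications. *J. Math. Phys.* 55, 2014.
- [Haj85] B. Hajek. Mean stochastic comparison of diffusions. *Z. Wahrsch. Verw. Gebiete* 68, 1985.
- [HKP+17] S. Hopkins, P. Kothari, A. Potechin, P. Raghavendra, T. Schramm, D. Steurer. The power of sum-of-squares for detecting hidden structures. FOCS 2017.
- [HS21] B. Huang, M. Sellke. Tight Lipschitz hardness for optimizing mean field spin glasses. arXiv:2110.07847.
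- [HS23a] B. Huang, M. Sellke. Algorithmic threshold for multi-species spherical spin glasses. arXiv:2303.12172.
- [HS23b] B. Huang, M. Sellke. Optimization algorithms for multi-species spherical spin glasses. arXiv:2308.09672.
- [HSS15] S. Hopkins, J. Shi, D. Steurer. Tensor principal component analysis via sum-of-square proofs. COLT 2015.
- [JSS24] D. Jekel, J. S. Sandhu, J. Shi. Potential Hessian ascent: the Sherrington–Kirkpatrick model. arXiv:2408.02360.
- [Kat26] T. Kathuria. A walk from free probability to matrix discrepancy I: matrix Spencer. arXiv:2609.18914.
- [Kun26] D. Kunisky. Lehner's operator norm formulas, semidefinite programming, and spiked matrix models. arXiv:2606.14687.
- [Kwa87] S. Kwapień. Decoupling inequalities for polynomial chaos. *Ann. Probab.* 15, 1987.
- [Leh99] F. Lehner. Computing norms of free operators with matrix coefficients. *Amer. J. Math.* 121, 1999.
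- [RX16] É. Ricard, Q. Xu. A noncommutative martingale convexity inequality. *Ann. Probab.* 44, 2016.
- [Spe98] R. Speicher. Combinatorial theory of the free product with amalgamation and operator-valued free probability theory. *Mem. Amer. Math. Soc.* 132, 1998.
- [SS24] J. S. Sandhu, J. Shi. Sum-of-Squares & Gaussian Processes I: Certification. arXiv:2401.14383.
- [Sto26] A. Storozhenko. On the SoS certifiability of log-concave distributions. arXiv:2609.30105.
- [Sub21] E. Subag. Following the ground states of full-RSB spherical spin glasses. *Comm. Pure Appl. Math.* 74, 2021.
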